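\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\GL}{GL}
\begin{document}
\title{A short proof of Booker's theorem on simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Booker's theorem that, for a holomorphic newform
of any weight and level, infinitely many zeros of the complete
$L$-function are simple.
\end{abstract}
\maketitle

\section{Introduction}
The zeros of a complete cuspidal automorphic $L$-function over $\Q$ are
expected to be simple, with at most one exception. In degree $2$ it
already takes some work to show that any of them are. Conrey and Ghosh
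\cite{CG} found infinitely many simple zeros for the $L$-function of
Ramanujan's $\Delta$, starting from one that they checked directly. Booker
\cite{Booker} removed the need for such a check and obtained the following
result, of which we give a simpler proof.

\begin{theorem}
\label{mainthm}
Let $k,N\ge1$, and let $f\in S_k(\Gamma_1(N))^{\rm new}$ be a normalized
Hecke eigenform. Then infinitely many zeros of
$\Lambda_f(s)=\int_0^\infty f(iy)y^{s-1}\,dy$ are simple.
\end{theorem}

We aim for the same contradiction as Booker. A certain Dirichlet series
$D_f(s)$ detects simple zeros by its poles. Its additive twists have
further poles at the simple zeros of Euler factor polynomials, and these
are incompatible with $\Lambda_f(s)$ having only finitely many simple
zeros. To show this, Booker relates the twists by $\alpha$ and
$-1/(N\alpha)$ through an explicit expansion to all orders, and then
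separates its terms using Dirichlet's theorem and a Vandermonde system.

Both of those steps can be dropped. If there are finitely many simple
zeros, then near $0$ the Fourier series attached to $D_f(s)$ is a finite
combination of powers and a logarithm, up to a small error. When stated in
sectors rather than on vertical lines, this property survives a M\"obius
change of variable, and no coefficient has to be computed. It therefore
passes along the chain
\begin{equation}
\label{chain}
0\ \longmapsto\ 1\ \longmapsto\ -\frac1N\ \longmapsto\ -\frac QN\
\longmapsto\ \frac1Q
\qquad\text{for }Q\equiv1\pmod N.
\end{equation}
We take $Q$ to be a \emph{power} of a prime whose Euler factor is not a
square, so that the residue class of the prime does not matter, and a
positivity argument shows that the local poles are still present. Beyond
the classical theory of newforms, the only arithmetic input is
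non-vanishing at the edge of the critical strip, which is also used in
\cite{Booker}. We need neither Deligne's bound nor the mean square of the
Hecke eigenvalues over primes.

The series $D_f(s)$, the use of its local poles, and the integral for
$\psi'$ in Lemma~\ref{Alemma} are taken from \cite{Booker}, which builds
on \cite{CG}. The completion $\Theta_f(s)$ used below occurs in
\cite{BCK,BMN}. For primes $Q\equiv1\pmod N$, the chain \eqref{chain}
underlies an identity that de~Faveri \cite[\S3.2]{dF} uses to compare
poles inside the critical strip. Moving asymptotic expansions between
rational points by an approximate modular relation is familiar from
Zagier's quantum modular forms \cite{Zagier}. We assume no result from
these papers.

Theorem~\ref{mainthm} has been extended to Maass forms by Booker, Cho and
Kim \cite{BCK}. It was made quantitative by Booker, Milinovich and Ng
\cite{BMN} for odd $N$ and by de~Faveri \cite{dF} for all $N$, and
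Pearce-Crump \cite{PC} has recently obtained
$\Omega(T^{4/35-\varepsilon})$ simple zeros up to height $T$. These works
all rest on the analysis in \cite{Booker}. Our argument addresses only the
qualitative statement.

\subsection*{Notation}
Put $e(z)=e^{2\pi iz}$ and $t=\Im(s)$, and let $\H$ be the upper
half-plane. Logarithms and powers take their principal values. Write
$f(z)=\sum_{n\ge1}a_f(n)e(nz)$, with nebentypus $\xi$, and let $\bar f$ be
the newform with conjugate coefficients. Then
$\Lambda_f(s)=(2\pi)^{-s}\Gamma(s)L_f(s)$, where
$$
L_f(s)=\sum_{n=1}^\infty a_f(n)n^{-s}
=\prod_p\bigl(1-a_f(p)p^{-s}+\xi(p)p^{k-1-2s}\bigr)^{-1}
\qquad\bigl(\Re(s)>\tfrac{k+1}2\bigr).
$$
We use the following standard facts, valid for every newform (see
\cite[Chapters 5 and 14]{IK}).
\begin{enumerate}
\item[(a)] $\Lambda_f(s)$ is entire of order $1$, and
$\Lambda_f(s)=\epsilon N^{\frac k2-s}\Lambda_{\bar f}(k-s)$ with
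$|\epsilon|=1$. In each vertical strip there is a constant $C$ such that
\begin{equation}
\label{decay}
\Lambda_f(s)\ll|t|^Ce^{-\frac\pi2|t|}\qquad\text{as }|t|\to\infty.
\end{equation}
\item[(b)] $\sum_{n\le x}|a_f(n)|^2\ll x^k$ (Hecke's bound), and
$a_f(p)=\xi(p)\overline{a_f(p)}$ for $p\nmid N$.
\item[(c)] If $\chi$ is a primitive Dirichlet character of conductor
coprime to $N$, then $\sum a_f(n)\chi(n)e(nz)$ is a newform of weight $k$
\cite{AL}.
\item[(d)] Every zero of $\Lambda_f(s)$ satisfies
$\frac{k-1}2<\Re(s)<\frac{k+1}2$ \cite{JS}.
\end{enumerate}

For a non-zero meromorphic function $L$, set
$\D L=L\cdot(\log L)''=L''-(L')^2/L$. Where $L$ is holomorphic, the poles
of $\D L$ are exactly the simple zeros $\rho$ of $L$; they are simple,
with residue $-L'(\rho)$. Also
\begin{equation}
\label{leibniz}
\D(L_1L_2)=L_1\,\D L_2+L_2\,\D L_1.
\end{equation}
Since $a_f(1)=1$, for large $\Re(s)$ we have absolutely convergent series
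$$
D_f(s)=\D L_f(s)=\sum_{n=1}^\infty c_f(n)n^{-s}
\quad\text{and}\quad
D_f(s,\alpha)=\sum_{n=1}^\infty c_f(n)e(\alpha n)n^{-s}\quad(\alpha\in\Q).
$$
For a Dirichlet character $\chi$, let $L_f(s,\chi)$ and $D_f(s,\chi)$ be
the Dirichlet series with coefficients $a_f(n)\chi(n)$ and
$c_f(n)\chi(n)$. Twisting by $\chi$ respects products and derivatives of
Dirichlet series, so $D_f(s,\chi)=\D L_f(s,\chi)$.

\section{Proof of Theorem~\ref{mainthm}}
The analytic part of the argument is the following statement, which is
proved in the next section.

\begin{proposition}
\label{mainprop}
Assume that only finitely many zeros of $\Lambda_f(s)$ are simple, and let
$Q\equiv1\pmod N$ be a positive integer. Then $D_f(s,1/Q)$ extends
meromorphically to $\Re(s)>-\frac12$ and has finitely many poles there.
\end{proposition}

Thus it suffices to find one such $Q$ for which $D_f(s,1/Q)$ has
infinitely many poles on the line $\Re(s)=\frac{k-1}2$.

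There is a prime $q\nmid N$ with $|a_f(q)|<2q^{\frac{k-1}2}$, since
otherwise (b) would give
$$
\delta^{-1}\gg\sum_{n=1}^\infty\frac{|a_f(n)|^2}{n^{k+\delta}}
\ge\prod_{p\nmid N}\Bigl(1+\frac4{p^{1+\delta}}\Bigr)\gg\delta^{-4}
\qquad\text{as }\delta\to0^+.
$$
By (b) again, $a_f(q)/\sqrt{\xi(q)}$ is real, so
$$
1-a_f(q)X+\xi(q)q^{k-1}X^2=(1-\mu X)(1-\nu X),
\qquad|\mu|=|\nu|=q^{\frac{k-1}2},\quad\mu\ne\nu.
$$
Choose $r\ge1$ such that $Q=q^r\equiv1\pmod N$.

For $0\le j<r$ and $q\nmid m$, expand
$$
1-e(q^jm/Q)=\sum_{\chi\bmod Q}b_j(\chi)\chi(m).
$$
The coefficient $b_j(\chi_0)$ of the principal character is the average of
$1-\cos(2\pi q^jm/Q)$ over $m\in(\Z/Q\Z)^\times$, and hence is
\emph{positive}. Applying \eqref{leibniz} to the Euler factor at $q$ and
the product of the remaining factors, we get
$c_f(q^jm)=a_f(q^j)c_f(m)+c_f(q^j)a_f(m)$ for $q\nmid m$. Therefore
\begin{equation}
\label{twist}
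D_f(s)-D_f(s,1/Q)=\sum_{j=0}^{r-1}\sum_{\chi\bmod Q}b_j(\chi)q^{-js}
\bigl(a_f(q^j)D_f(s,\chi)+c_f(q^j)L_f(s,\chi)\bigr).
\end{equation}
Each $\chi\ne\chi_0$ coincides on $\Z$ with a primitive character whose
conductor is a power of $q$, so $L_f(s,\chi)$ is the $L$-function of a
newform of weight $k$, by (c). For the principal character,
$$
L_f(s,\chi_0)=(1-\mu q^{-s})(1-\nu q^{-s})L_f(s).
$$
Thus every $L_f(s,\chi)$ is entire, and \eqref{twist} continues
$D_f(s,1/Q)$ meromorphically to $\C$.

Let $\rho$ be any of the infinitely many non-real solutions of
$q^\rho=\mu$. Then $\Re(\rho)=\frac{k-1}2$, so by (d) we have
$L_f(\rho)\ne0$ and $L_f(\rho,\chi)\ne0$ for $\chi\ne\chi_0$, while $\rho$
is a simple zero of $L_f(s,\chi_0)$. Hence $D_f(s,\chi_0)$ has a pole at
$\rho$, but $D_f(s)$ and the other $D_f(s,\chi)$ do not. Put
$\omega=\nu/\mu$, so that $a_f(q^j)=\mu^j(1-\omega^{j+1})/(1-\omega)$. At
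$s=\rho$, the factor multiplying $D_f(s,\chi_0)$ in \eqref{twist} equals
$$
\frac1{1-\omega}\sum_{j=0}^{r-1}b_j(\chi_0)(1-\omega^{j+1}).
$$
Since $|\omega|=1$ and $\omega\ne1$, every term of the sum has
non-negative real part, and the first has positive real part. The factor
is therefore non-zero, and $\rho$ is a pole of $D_f(s,1/Q)$.
Theorem~\ref{mainthm} follows.\qed

\section{Proof of Proposition~\ref{mainprop}}
By (a), the hypothesis holds for $\bar f$ as well as $f$, so everything in
this section applies to both forms. Put
$\Delta_f(s)=(2\pi)^{-s}\Gamma(s)D_f(s)$, $\psi=\Gamma'/\Gamma$ and
$\Theta_f=\D\Lambda_f$. Then
\begin{equation}
\label{theta}
\Theta_f(s)=\Delta_f(s)+\psi'(s)\Lambda_f(s)
\quad\text{and}\quad
\Theta_f(s)=\epsilon N^{\frac k2-s}\Theta_{\bar f}(k-s).
\end{equation}
The next lemma justifies our contour shifts.

\begin{lemma}
\label{growthlemma}
In each vertical strip, $\Theta_f$, $\psi'\Lambda_f$ and $\Delta_f$
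satisfy bounds of the form \eqref{decay}.
\end{lemma}
\begin{proof}
Since $\psi'(s)=\sum_{n\ge0}(s+n)^{-2}$ is bounded for $|t|\ge1$, we need
only treat $\Theta_f$. Hadamard's factorization gives
$\Theta_f(s)=-\sum_\rho\Lambda_f(s)/(s-\rho)^2$, where $\rho$ runs over
the zeros of $\Lambda_f$ with multiplicity and $\sum|\rho|^{-2}<\infty$.
Let $M=\max_{|w-s|\le2}|\Lambda_f(w)|$. If $|t|$ is large, then any zero
with $|s-\rho|\le1$ is multiple, so $\Lambda_f(w)/(w-\rho)^2$ is entire,
and by the maximum principle it is bounded by $M$ on $|w-s|\le2$. Hence
$$
|\Theta_f(s)|\le\sum_\rho\frac M{\max(1,|s-\rho|)^2}
\le M(1+|s|)^2\sum_\rho|\rho|^{-2},
$$
and we apply \eqref{decay} to bound $M$.
\end{proof}

Fix $\sigma>k$ at which the series $D_f$ and $D_{\bar f}$ converge
absolutely, and define holomorphic functions on $\H$ by
\begin{align*}
F_f(z)&=\frac1{2\pi i}\int_{\Re(s)=\sigma}\Delta_f(s)(-iz)^{-s}\,ds
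=\sum_{n=1}^\infty c_f(n)e(nz),\\
A_f(z)&=\frac1{2\pi i}\int_{\Re(s)=\sigma}
\psi'(s)\Lambda_f(s)(-iz)^{-s}\,ds.
\end{align*}
Their sum is the corresponding integral of $\Theta_f$. As in Hecke's
converse theorem, we move that integral to $\Re(s)=k-\sigma$, apply
\eqref{theta}, and replace $s$ by $k-s$. This gives
\begin{equation}
\label{fricke}
(F_f+A_f)(z)=\epsilon(-i\sqrt Nz)^{-k}
(F_{\bar f}+A_{\bar f})\Bigl(-\frac1{Nz}\Bigr)
-\sum_{\rho\text{ simple}}\Lambda_f'(\rho)(-iz)^{-\rho}.
\end{equation}
The last sum is finite, so it is holomorphic near every non-zero real
number.

By a \emph{sector} we mean a set $\{w\in\H:\delta<\arg w<\pi-\delta\}$
with $0<\delta<\frac\pi2$. Call a function $H$ on $\H$ \emph{tame} at
$\alpha\in\Q$ if there is a finite linear combination $E(w)$ of $\log w$
and powers $w^\lambda$ ($\lambda\in\C$) such that, in each sector,
$$
H(\alpha+w)=E(w)+O(|w|^{1/2})\qquad\text{as }w\to0.
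$$
The functions tame at $\alpha$ form a vector space, which contains those
that extend holomorphically to a neighborhood of $\alpha$.

\begin{lemma}
\label{Alemma}
$A_f$ is tame at every $\alpha\in\Q^\times$.
\end{lemma}
\begin{proof}
Inserting $\psi'(s)=\int_1^\infty\frac{\log x}{x-1}x^{-s}\,dx$ and using
Mellin inversion, we find that
$A_f(iy)=\int_1^\infty\frac{\log x}{x-1}f(ixy)\,dx$ for $y>0$. With
$x=1+v/y$, this is the case $z=iy$ of the Eichler-type integral
$$
A_f(z)=\int_0^\infty\log\Bigl(1+\frac{iv}z\Bigr)f(z+iv)\,\frac{dv}v.
$$
For $z\in\H$ we have $\Re(iv/z)>0$, so $|\log(1+iv/z)|\le v/|z|$ and
$|z+iv|\ge|z|$. Thus the integral is holomorphic, the formula holds on all
of $\H$, and differentiation gives
\begin{equation}
\label{Aprime}
|A_f'(z)|\le\int_0^\infty
\Bigl(\frac{|f(z+iv)|}{|z|^2}+\frac{|f'(z+iv)|}{|z|}\Bigr)\,dv.
\end{equation}

Fix a sector $S$. The expansion of $f$ at the cusp $\alpha$ has the form
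$f(\alpha+w)=w^{-k}\sum_{n\ge1}\gamma_ne(-hn/w)$ for some $h>0$, and
$\Im(-1/w)\gg1/|w|$ on $S$. Together with the expansion at $\infty$, this
shows that $f(z)$ and $f'(z)$ are $O(e^{-\Im(z)})$ throughout $\alpha+S$.
That set is stable under $z\mapsto z+iv$ for $v>0$, so by \eqref{Aprime},
$A_f'(\alpha+w)$ is bounded on the convex set
$\{w\in S:|w|<|\alpha|/2\}$. Hence $A_f(\alpha+w)$ is Lipschitz there, and
equals $\lim_{y\to0^+}A_f(\alpha+iy)+O(|w|)$.
\end{proof}

\begin{lemma}
\label{transferlemma}
Let $\alpha\in\Q^\times$. If $F_{\bar f}$ is tame at $-1/(N\alpha)$, then
$F_f$ is tame at $\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Alemma}, $F_{\bar f}+A_{\bar f}$ is tame at $-1/(N\alpha)$.
For $z=\alpha+w$ we have
$$
-\frac1{Nz}=-\frac1{N\alpha}+wu(w),
\qquad u(w)=\frac1{N\alpha(\alpha+w)}.
$$
Here $u$ is holomorphic at $0$ and $u(0)>0$. So as $w\to0$ in a sector,
$wu(w)\to0$ in a slightly wider one, with $(wu)^\lambda=w^\lambda
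u^\lambda$ and $\log(wu)=\log w+\log u$. Up to $O(|w|^{1/2})$, the first
term on the right of \eqref{fricke} is therefore a finite sum of terms
$w^\lambda g(w)$ and $g(w)\log w$, with each $g$ holomorphic at $0$.
Replace $g$ by a long enough Taylor polynomial in the former and by $g(0)$
in the latter. The error is again $O(|w|^{1/2})$, so this term of
\eqref{fricke} is tame at $\alpha$. So are $A_f$ and the sum over $\rho$,
and hence so is $F_f$.
\end{proof}

It remains to follow the chain \eqref{chain}. By \eqref{theta} and (d),
the poles of $\Delta_f(s)$ in $\Re(s)\ge-\frac12$ are a double pole at $0$
and finitely many simple poles in the critical strip. Move the integral
defining $F_f(z)$ to $\Re(s)=-\frac12$. The residues contribute a linear
combination of $1$, $\log z$ and finitely many powers $z^{-\rho}$, and by
Lemma~\ref{growthlemma} the new integral is $O(|z|^{1/2})$ in each sector.
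Thus $F_f$ is tame at $0$, and by periodicity at $1$.
Lemma~\ref{transferlemma}, with $f$ and $\bar f$ interchanged, shows that
$F_{\bar f}$ is tame at $-1/N$, and by periodicity at $-Q/N$. A second
application shows that $F_f$ is tame at $1/Q$.

In particular, there are constants $\beta_j$ and $\lambda_j$ such that
$$
F_f(1/Q+iy)=\beta_0\log y+\sum_{j=1}^J\beta_jy^{\lambda_j}+O(y^{1/2})
\qquad(0<y\le1).
$$
The left side decays exponentially as $y\to\infty$. Hence, for large
$\Re(s)$,
$$
(2\pi)^{-s}\Gamma(s)D_f(s,1/Q)=\int_0^\infty F_f(1/Q+iy)y^{s-1}\,dy
=-\frac{\beta_0}{s^2}+\sum_{j=1}^J\frac{\beta_j}{s+\lambda_j}+R(s),
$$
where $R(s)$ is holomorphic for $\Re(s)>-\frac12$. Since $1/\Gamma(s)$ is
entire, this proves the proposition.\qed

\end{document}
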